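\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\Nm}{{\rm N}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[A criterion for global representations]{A criterion for global
representations of quadratic forms in codimension at least three}
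\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the hypotheses on imprimitivity, discriminant and minimum from
Schulze-Pillot's version of the theorem of Ellenberg and Venkatesh. The
result is a necessary and sufficient condition for a totally positive
definite lattice of rank $n$ to represent an arbitrary lattice of rank at
most $n-3$. The range of ranks is optimal.
\end{abstract}
\maketitle

Building on work of Ellenberg and Venkatesh \cite{ev}, Schulze-Pillot
\cite{sp} proved that a totally positive definite lattice $\Lambda$ of
rank $n$ represents a lattice $M$ of rank $m\le n-3$ under three
hypotheses: (i) $M$ is represented locally everywhere with bounded
imprimitivity, and with isotropic complement at a fixed place $w$; (ii)
its discriminant has bounded order at $w$; (iii) its minimum is large.
For primitive representations, Einsiedler, Lindenstrauss, Mohammadi and
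Wieser \cite{elmw} have since removed the conditions at $w$ and made the
bound in (iii) polynomial in the discriminant of $\Lambda$. Without any
primitivity condition the statement holds for $n\ge 2m+3$ \cite{hkk}, and
over $\Z$ results of Kitaoka \cite{kit1,kit2,kit3} lower this to $2m+2$,
$2m+1$ or $2m$, depending on $m$. For $n=m+3$ it is false, see
\cite[\S 1.2]{elmw}. All these results need (iii). A substitute for (iii)
is asked for in the remarks following the main theorem of \cite{sp}; the
closest results concern extensions of a representation of one fixed
sublattice \cite{br,ckko,sp}.

Here we drop all three hypotheses in the whole range $m\le n-3$. Let
$\widehat M$ be the largest overlattice of $M$ which every local
representation of $M$ carries into $\Lambda$. We prove (Theorem
\ref{criterion}):
\begin{quote}
{\it A locally represented $M$ is represented by $\Lambda$ if and only if
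the sublattice of $\widehat M$ generated by its vectors of norm at most
$C$ has a global representation which extends to $\widehat M$ locally
everywhere.}
\end{quote}
The constant $C$ is polynomial in the discriminant of $\Lambda$. One may
replace $\widehat M$ by $M$ if $m\le n-4$, and by an explicitly
constructed lattice if $m=n-3$. We also determine the number of
representations of every such $M$ up to a factor $1+\varepsilon$.
Examples show that the criterion is false for $m=n-2$, and that $M$
itself cannot be used for $m=n-3$.

The only deep result we use is the equidistribution theorem of
\cite{elmw}. The idea of passing to a primitively represented overlattice
of large minimum is Kitaoka's. We choose this overlattice at random, and
most of the work goes into showing that it is unlikely to acquire a short
vector. One step there borrows the use of polynomial sublevel sets from
the theory of non-divergence of unipotent flows \cite{km}.

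\vspace{3mm}
Our terminology is that of \cite{om}. Let $F$ be a totally real number
field of degree $d$, with ring of integers $\fo$ and absolute norm $\Nm$.
The letter $v$ denotes a finite place, $\pi$ a prime element of $\fo_v$,
$q$ the order of the residue field, and $|\ |=|\ |_v$ the absolute value
(of elements or ideals) with $|\pi|=q^{-1}$. Let $V$ and $W$ be totally
positive definite spaces over $F$ of dimensions $n$ and $m$, with
$1\le m\le n-3$ and $Q(x)=\langle x,x\rangle$. Let $\Lambda$ and $M$ be
lattices on $V$ and $W$ which are integral, i.e., contained in their
duals $\Lambda^\#$, $M^\#$. We write $\fd(L)$ for the discriminant ideal
of an integral lattice $L$, so that $\fd(L)L^\#\subseteq L$, and put
$\fd(0)=\fo$. A representation of $M$ by $\Lambda$ is an isometric
embedding $\varphi:W\to V$ with $\varphi(M)\subseteq\Lambda$. Their number
is $r(\Lambda,M)$, and $r(\gen\Lambda,M)$ is Siegel's weighted average of
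this number over the genus.

Put $\|x\|=({\rm Tr}^F_\Q\, Q(x))^{1/2}$. For a subspace $U\subsetneq W$ let
$$\mu_U(M)=\min\{\Nm Q(x)\mid x\in M\setminus U\},\qquad \mu(M)=\mu_0(M).$$
By the unit theorem $\mu_U(M)\asymp\min_{x\in M\setminus U}\|x\|^{2d}$.
Implied constants, and the positive constants $A$ (large) and $\delta$
(small), depend only on $n$ and $F$; they may change from one occurrence
to the next. We assume that $M$ is represented by $\Lambda$ locally
everywhere. By the Hasse--Minkowski theorem $V\cong W\perp T$ with
$\dim T\ge3$.

\begin{definition}\label{hull}
The {\em hull} $\widehat M$ is the lattice on $W$ with
$\widehat M_v=\bigcap_\varphi\varphi^{-1}(\Lambda_v)$, where $\varphi$
runs over the representations of $M_v$ by $\Lambda_v$.

A vector $\lambda\in W_v$ with $Q(\lambda)\ne0$ is {\em good} if
$T_v\perp F_v\lambda$ is isotropic, and {\em bad} otherwise. Let
$\beta(\lambda)$ be the maximum of $1$ and of the $|Q(z)|$ for $z$ in the
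orthogonal projection of $M_v^\#$ to $\lambda^\perp$. For a nonzero ideal
$\fb\subseteq\fo$ we call $M$ {\em $\fb$-saturated} if
$$|\fb|^2\,|Q(\lambda)|\le\beta(\lambda)\quad\text{for all $v$ and all bad }
\lambda\in M_v^\#.$$
{\em Saturated} means $2\fd(\Lambda)$-saturated.
\end{definition}

We have $M\subseteq\widehat M\subseteq M^\#$, and all lattices between $M$
and $\widehat M$ have the same local and global representations by
lattices in the genus of $\Lambda$. Bad vectors can exist only if $m=n-3$
and $T_v$ is anisotropic; they are then the vectors with
$Q(\lambda)\in\det(T)(F_v^\times)^2$. So for $m\le n-4$ every $M$ is
$\fo$-saturated.

\begin{lemma}\label{forced}
Let $0\ne c\in\fo$ and let $\lambda\in M_v^\#$ be bad with
$|2c\,\fd(\Lambda)|^2|Q(\lambda)|>\beta(\lambda)$. Then
$\lambda/(c\pi Q(\lambda))\in\widehat M_v$. Consequently $M$ is
$2c\,\fd(\Lambda)$-saturated if $c\widehat M\subseteq M$, and
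$\widehat M$ is saturated.
\end{lemma}
\begin{proof}
Put $e=\lambda/Q(\lambda)$ and let $\varphi$ be a representation of $M_v$.
The space $P=\varphi(\lambda^\perp)^\perp\cong T_v\perp F_v\lambda$ is
anisotropic and contains $\varphi e$. Let $z\in\Lambda_v$. Its projection
to $\varphi(W_v)$ lies in $\varphi(M_v^\#)$ and $|Q(z)|\le1$, so its
projection $z'$ to $P$ satisfies $|Q(z')|\le\beta(\lambda)$. In an
anisotropic space the local square theorem gives
$|2\langle x,y\rangle|^2\le|Q(x)Q(y)|$. Hence
$$|2\langle\varphi e,z\rangle|^2=|2\langle\varphi e,z'\rangle|^2
\le\beta(\lambda)/|Q(\lambda)|<|2c\,\fd(\Lambda)|^2 .$$
Thus $\langle\varphi e,\Lambda_v^\#\rangle\subseteq c\pi\fo_v$, that is,
$\varphi(e/c\pi)\in\Lambda_v$. The last assertions follow because
$\langle e,\lambda\rangle=1$ forces $e/\pi\notin M_v$, and $\widehat M$ is
its own hull.
\end{proof}

{\it Remark.} Adjoining the vectors $\lambda/(\pi Q(\lambda))$ of the
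Lemma (with $c=1$) one at a time leads from $M$, in finitely many explicit
steps, to a saturated lattice contained in $\widehat M$.

\vspace{3mm}
Up to Theorem \ref{count} we fix a subspace $U\subsetneq W$, possibly
zero, a representation $\sigma$ of $R=M\cap U$ by $\Lambda$, and a nonzero
ideal $\fb$ divisible by $30\,\fd(\Lambda)\fd(R)$. Let $G\subseteq SO_V$ be
the pointwise stabilizer of $\sigma(U)$. Let $X$ resp.\ $X_v$ be the set of
isometric embeddings $W\to V$ resp.\ $W_v\to V_v$ extending $\sigma$. By
Witt's theorem these are homogeneous spaces of $G(F)$ resp.\ $G(F_v)$.

\begin{definition}
A {\em system of local conditions modulo $\fb$} is a family $Z=(Z_v)$ of
nonempty sets $Z_v\subseteq X_v$ of representations of $M_v$ by
$\Lambda_v$, such that $Z_v$ contains with $\varphi$ all $\varphi'\in X_v$
with $(\varphi'-\varphi)(M_v)\subseteq\fb\Lambda_v$. For $g\in G(\A)$ put
$$r(Z;g)=\#\{\varphi\in X\mid g_v^{-1}\varphi\in Z_v\text{ for all }v\}.$$
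Let $r(Z)=r(Z;1)$, and let $\bar r(Z)$ be the mean value of $r(Z;g)$ on
$G(F)\backslash G(\A)$.
\end{definition}

If $U=0$ and $Z$ consists of all local representations, then
$r(Z)=r(\Lambda,M)$ and $\bar r(Z)=r(\gen\Lambda,M)$. In general
$\bar r(Z)$ is a product of local densities by the Siegel--Weil formula;
we shall not need this.

We fix such a system $Z$. Each $Z_v$ is compact and open in $X_v$, so the
invariant measure of $X_v$ induces a probability measure on it. Choose the
$\varphi_v\in Z_v$ independently at random, and let ${\bf M}$ be the
random lattice with
$${\bf M}_v=\varphi_v^{-1}(\Lambda_v).$$
It is integral and $M\subseteq{\bf M}\subseteq M^\#$. We shall move
$\varphi_v$ while keeping it fixed on the hyperplane orthogonal to a good
vector. The next lemma provides enough such vectors.

\begin{lemma}\label{good}
Let $M$ be $\fb$-saturated. For each $v$ there is a set ${\mathcal G}_v$
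of at most $m$ good vectors in $\fb M_v^\#\cap U_v^\perp$ such that every
$x\in M_v^\#$ with $\langle x,{\mathcal G}_v\rangle\subseteq\fo_v$
satisfies $\fb^Ax\subseteq M_v$.
\end{lemma}
\begin{proof}
Let $b$ generate $\fb\fo_v$ and put $D=M_v^\#\cap U_v^\perp$. Since
$bR_v^\#\subseteq R_v$ we have $bM_v^\#\subseteq R_v\perp D$. Therefore
\begin{equation}\label{test}
x\in M_v^\#,\quad\langle x,D\rangle\subseteq\fo_v\quad\Longrightarrow\quad
bx\in M_v.
\end{equation}
Choose $\lambda_0\in D$ with $|Q(\lambda_0)|$ maximal, so that
$2\langle D,D\rangle\subseteq Q(\lambda_0)\fo_v$. If
$|b^6Q(\lambda_0)|\le1$, then $\langle b^8M_v^\#,D\rangle\subseteq\fo_v$
and we can take ${\mathcal G}_v=\emptyset$. Assume $|b^6Q(\lambda_0)|>1$.

We claim that $D$ contains a good $\lambda$ with
$|Q(\lambda)|\ge|b^AQ(\lambda_0)|$. We may suppose that $\lambda_0$ is
bad. Choose $\lambda_1\in D_1=D\cap\lambda_0^\perp$ with $|Q(\lambda_1)|$
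maximal. From $2bM_v^\#\subseteq R_v\perp D_1\perp\fo_v\lambda_0$ we get
$$|b^2Q(\lambda_0)|\le\beta(\lambda_0)\le|2b|^{-2}\max(1,|Q(\lambda_1)|),$$
and hence $|b^6Q(\lambda_0)|\le|Q(\lambda_1)|\le|Q(\lambda_0)|$. So
$\lambda_1$ and a multiple of $\lambda_0$ span a sublattice of $D$ with
form $Q(\lambda_1)(x^2+\gamma y^2)$, where $|\gamma|\in\{1,q\}$. On
$\fo_v^2$ the form $x^2+\gamma y^2$ takes the value $1$ and also a
nonsquare value of absolute value at least $|2|^A$. For odd $q$ this value
is $\gamma$ or a nonsquare unit. For $v\mid2$ we use that a regular binary
form represents nonsquares and that only finitely many isometry classes
occur. The values of $Q$ on bad vectors lie in one square class, so the
claim follows.

Let $D'$ be the module spanned by the good vectors of $D$. By the local
square theorem all vectors of $\lambda+4\pi Q(\lambda)Q(\lambda_0)^{-1}D$
are good. For $v\mid\fb$ this gives $D'\supseteq b^AD$. For $v\nmid\fb$ we
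have $|Q(\lambda)|=|Q(\lambda_0)|$, and $q\ge7$ is odd. Given $z\in D$, the
congruence $t^2\equiv Q(\lambda+sz)/Q(\lambda)\bmod\pi$ has at least $q-1$
solutions $(s,t)$, at most four of which have $st\equiv0$. So $\lambda+sz$
is good for some unit $s$, and $D'=D$. In both cases $D'$ is generated by
at most $m$ good vectors, by Nakayama's lemma. We multiply them by $b$ and
apply \eqref{test}.
\end{proof}

For a regular space $P$ over $F_v$ and $a\ne0$ we give the quadric
$Y=\{y\in P\mid Q(y)=a\}$ the invariant measure $\nu=dy/dQ$. Thus for $O$
compact and open, $\nu(Y\cap O)$ is the density at $a$ of the image under
$Q$ of Haar measure on $O$.

\begin{lemma}\label{atoms}
Let $q$ be odd, $P$ isotropic of dimension $l\ge4$, $K$ any lattice on
$P$, and $y_0\in Y$. Then
$\nu(Y\cap(y_0+\pi K))\le13\,q^{-1/2}\,\nu(Y\cap(y_0+K))$.
\end{lemma}
\begin{proof}
Choose coordinates with $K=\fo_v^l$, $Q=\sum a_iy_i^2$, $y_0=(c_i)$. If
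$y_i$ is uniformly distributed in $c_i+\fo_v$, then $a_iy_i^2$ stays in a
ball of radius $\rho_i=|a_i|\max(1,|c_i|)$, and is uniformly distributed
there if $|c_i|>1$. After renumbering and scaling $Q$ we have
$\rho_i\ge\rho_l=1$ for all $i$. Let $h$ be the density of
$\sum_{i<l}a_iy_i^2$. It is continuous, since its Fourier transform is
$O(|\tau|^{-3/2})$. It suffices to bound the quotient of
$$I_1=\int_{c_l+\pi\fo_v}h(a-a_ly^2)\,dy\quad\text{by}\quad
I_0=\int_{c_l+\fo_v}h(a-a_ly^2)\,dy=\nu(Y\cap(y_0+K)).$$
The argument of $h$ stays in one coset $J$ of $\fo_v$. If $h$ is constant
on $J$ the quotient is $1/q$. This is so if $|c_i|>1$ for some $i<l$.
Otherwise $h$ is invariant under squares of units, so it is constant on
$J$ unless $J=\fo_v$.

There remains the case where $J=\fo_v$ and $c_i\in\fo_v$, $|a_i|\ge1$ for
$i<l$. Put $\Delta=\prod_{i<l}|a_i|^{-1/2}$ and $h_0=\int_{\fo_v}h$. For
an additive character $\psi$ of conductor $\fo_v$ and $|\tau a_i|\ge1$ the
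integral $\int_{\fo_v}\psi(\tau a_iy^2)dy$ has modulus
$|\tau a_i|^{-1/2}$. Fourier inversion gives
$$h\le h_0+\Delta\sum_{j\ge1}q^{-j/2}\le h_0+3q^{-1/2}\Delta
\quad\text{on }\fo_v.$$
The lattice $\fo_v^{l-1}$ contains its dual, and hence a maximal integral
lattice. The discriminant of the latter divides $\pi^2$, so its volume is
at least $\Delta/q$. Thus $h_0\ge\Delta/q$ and $I_1\le4q^{-1/2}h_0$.

If $|c_l|>1$ then $I_0=h_0$. Otherwise $a_l$ is a unit, $a\in\fo_v$, and
$I_0$ is the density of $Q$ on $K$ at $a$. Fourier inversion in $l\ge4$
variables gives $I_0\ge h_0-\frac32\Delta/q$. On the other hand $K$
contains a maximal integral lattice of volume at least $\Delta/q$. It
splits off a hyperbolic plane because $P$ is isotropic, and a hyperbolic
plane has density at least $1-1/q$ everywhere on $\fo_v$. So
$I_0\ge\frac23\Delta/q$. The two bounds give $h_0\le\frac{13}4I_0$.
\end{proof}

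\begin{definition}\label{quadric}
A probability measure on the integral lattices $L$ on $W_v$ is of {\em
quadric type} if there are lattices
$M_v\subseteq L_0\subseteq L_1\subseteq L_0^\#$ with
$\pi L_1\subseteq L_0$ and $(L_1:L_0)\ge q^3$ such that $L/L_0$ is always
a line in $L_1/L_0$, and lies in any given hyperplane with probability at
most $C_0/q$. Here $C_0=C_0(n)$ is a sufficiently large fixed constant.
\end{definition}

\begin{proposition}\label{local}
Let $\lambda\in\fb M_v^\#\cap U_v^\perp$ be good and $k\ge1$. Put
$\ell(x)=\pi^k\langle\lambda,x\rangle$, and let $p$ be the distribution of
the random lattice $\{x\in{\bf M}_v\mid\ell(x)\in\fo_v\}$. Then $p=p'+p''$
with nonnegative measures $p',p''$ satisfying:
\begin{enumerate}
\item[(a)] There is a probability measure $\tilde p$ on the integral
lattices containing $M_v$ such that, whenever $\ell(x)$ is a unit,
$$p'\{L\mid x\in L\}\ll q^{-k/40}\,\tilde p\{L\mid x\in L\}.$$
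\item[(b)] $p''$ is a nonnegative linear combination of measures of
quadric type with $\ell(L_0)\subseteq\pi\fo_v$, and $p''=0$ if $k\ge20$.
\end{enumerate}
\end{proposition}
\begin{proof}
Only finitely many integral lattices contain $M_v$. With a fixed constant
in (a), the probability measures having such a decomposition therefore
form a compact convex set. So it suffices to prove the assertion after
conditioning on any additional data.

We first condition on the restriction $\varphi_1$ of $\varphi_v$ to
$\lambda^\perp$. The space $P=\varphi_1(\lambda^\perp)^\perp$ is isotropic
of dimension at least $4$. Let $e\in F_v\lambda$ have $\ell(e)=1$, and
write $x=x_1+\ell(x)e$. The extensions of $\varphi_1$ are the maps
$$\varphi_y(x)=\varphi_1(x_1)+\ell(x)y,\qquad
y\in Y=\{y\in P\mid Q(y)=Q(e)\},$$
and the invariant measure of $X_v$ induces a multiple of $\nu$ on $Y$. Put
$K=\Lambda_v\cap P$. Since $\ell(M_v)\subseteq\pi^k\fb\fo_v$, the condition
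$\varphi_y\in Z_v$ depends only on $y$ modulo $\pi^{-k}K$. We condition on
this class, so that $y$ is distributed according to $\nu$ on a set
$Y\cap(y_0+\pi^{-k}K)$. Put
$$L(y)=\{x\in W_v\mid\varphi_y(x)\in\Lambda_v,\ \ell(x)\in\fo_v\},$$
and let $K^*\subseteq K^\#$ be the projection of $\Lambda_v$ to $P$. We use
two observations.

First, if $\ell(x)$ is a unit, then all $y$ with $x\in L(y)$ lie in a
single coset of $K$, which is contained in $K^*$. Secondly, for
$x\in L(y)$ and $x'\in L(y')$,
$$\langle x,x'\rangle=\langle\varphi_yx,\varphi_{y'}x'\rangle
+\tfrac12\ell(x)\ell(x')Q(y-y').$$
Call a set $B$ of points $y$ a {\em clique} if $Q(y-y')\in2\fo_v$ for all
$y,y'\in B$. For a clique the lattice $L(B)=\sum_{y\in B}L(y)$ is then
integral. Let $q_0>2^d$ be large enough in terms of $n$.

\vspace{2mm}
{\it Case 1: $k\ge20$ or $q<q_0$.} We take $p''=0$. Split
$P=(F_vu_0+F_vu_1)\perp P'$ with $u_0,u_1$ a hyperbolic pair, and write
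$y=\alpha_0u_0+\alpha_1u_1+y'$. Outside a null set $Y$ is parametrized by
$(\alpha_1,y')$, and $\nu$ is a multiple of
$|\alpha_1|^{-1}d\alpha_1\,dy'$. Condition on $\alpha_1$ and on $y'$ modulo
a fixed line in $P'$. Then $y$ moves on a curve
$$y(s)=y(0)+sw+s^2u,\qquad w\ne0,\quad Q(u)=\langle u,w\rangle=0,$$
carrying the Haar measure $ds$. This shape is preserved by affine changes
of $s$.

For a lattice $J$ on $P$ let $|\ |_J$ be the maximum norm with unit ball
$J$. Consider the balls $s_0+c\,\fo_v$ for which $y(s_0+cs)-y(s_0)$ has its
coefficients in $\pi^{-k}K$. The maximal ones partition $F_v$, and the
range of $s$ is a union of them. Condition on one of them and
reparametrize it as $\fo_v$. Maximality gives
$\max(|w|_K,|u|_K)\ge q^{k-1}$.

If a polynomial of degree at most $2$ has a coefficient of absolute value
$\Theta>0$, then it is integral on a subset of $\fo_v$ of volume at most
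$2\Theta^{-1/2}$. Indeed, a set of volume $\xi$ contains three points at
mutual distances at least $\xi/2$, and Lagrange interpolation gives
$\Theta\le(2/\xi)^2$. Put $\kappa=Q(w)$ and $\eta=|w|_{K^*}$, and for
$\ell(x)$ a unit let
$$I_x=\{s\in\fo_v\mid x\in L(y(s))\}\ \subseteq\
I^*=\{s\in\fo_v\mid y(s)\in K^*\}.$$
Then
$$\vol I^*\le2\eta^{-1/2},\qquad\vol I_x\le2q^{(1-k)/2},\qquad
|\kappa|\vol I_x\le\eta .$$
The last bound holds because
$\kappa(s-s')=\langle w,y(s)-y(s')\rangle\in\langle w,K\rangle$ for
$s,s'\in I_x$.

Suppose $\eta\ge q^{k/4}$. We may assume that the open set $I^*$ is not
empty, and let $\tilde p$ be the distribution of $L(y(s))$ for $s$ uniform
in $I^*$. Then $\vol I_x\le2q^{-k/8}\tilde p\{L\ni x\}$.

Suppose $\eta<q^{k/4}$. Let $\varrho\le1$ be the largest power of $q$ with
$|\kappa|\varrho^2\le|2|$. Since $Q(y(s)-y(s'))=\kappa(s-s')^2$, each ball
of radius $\varrho$ in $\fo_v$ gives a clique $B$. Let $\tilde p$ be the
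distribution of $L(B)$ for a ball chosen uniformly. Then
$\tilde p\{L\ni x\}\ge\varrho$ if $I_x\ne\emptyset$. If $\varrho=1$ we use
the first bound for $\vol I_x$. If $\varrho<1$, then
$\varrho>q^{-1}|2/\kappa|^{1/2}$ and we use the geometric mean of the two
bounds.

In all cases
$\vol I_x\le2|2|^{-1/2}q^{5/4-k/8}\,\tilde p\{L\ni x\}$. This implies (a)
for $k\ge20$ and for $q<q_0$.

\vspace{2mm}
{\it Case 2: $k<20$ and $q\ge q_0$.} Now $q$ is odd. We condition further,
so that $y$ ranges over $Y\cap(y_0+\pi^{-1}K)$. If this set misses $K^*$,
then (a) holds trivially with $p'=p$. So we may assume $y_0\in Y\cap K^*$.
Put $J=K^*\cap\pi^{-1}K$. As $\langle K,K^*\rangle\subseteq\fo_v$, the
polynomial
$$f(z)=\pi Q(z)+2\pi\langle y_0,z\rangle$$
has integral coefficients on $J$. It induces a polynomial $\bar f$ on the
${\bf F}_q$-space $J/K$, and every $y=y_0+z\in Y\cap K^*$ in our range
gives a zero of $\bar f$. The points $y$ lying over an affine subspace on
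which $\bar f$ vanishes form a clique, since the quadratic part of
$\bar f$ vanishes on the direction of this subspace.

Homogenize $\bar f$ to a quadratic form on $E={\bf F}_q\oplus J/K$. If its
rank is at most $2$, put $\Sigma=\emptyset$. Otherwise let $\Sigma$ be the
set of nonsingular zeros of $\bar f$. In both cases the remaining zeros
form a union of at most two affine subspaces. Let $p''$ be the
contribution of the $y$ lying over $\Sigma$, and $p'$ the rest. The
$y\in K^*$ contributing to $p'$ lie in two cliques $B_1,B_2$ (if there are
no such $y$, (a) is trivial). Let $\tilde p$ give mass $\frac12$ to each
$L(B_i)$. If $\ell(x)$ is a unit and $p'\{L\ni x\}>0$, then
$\tilde p\{L\ni x\}\ge\frac12$, whereas $p'\{L\ni x\}\le13q^{-1/2}$ by the
first observation and Lemma \ref{atoms}. This proves (a).

Suppose that the rank is at least $3$, and put $j=\dim E\ge3$. The
projective quadric has $q^{j-2}+O(q^{j-3})$ points, of which $O(q^{j-3})$
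are singular or lie in any given hyperplane. So a hyperplane contains a
proportion $O(1/q)$ of $\Sigma$; in particular $\Sigma$ spans $E$. By
Hensel's lemma the parts of $Y$ lying over the points of $\Sigma$ all have
the same positive measure. Put
$$L_0=\{x\in L(y_0)\mid\ell(x)\in\pi\fo_v\},\qquad
L_1=\{x\mid\ell(x)\in\fo_v,\ \varphi_{y_0}(x)\in\Lambda_v+J\}.$$
Send $x\in L_1$ to the class of $(\ell(x),z)$, where $z\in J$ and
$\varphi_{y_0}(x)+z\in\Lambda_v$. This is an isomorphism $L_1/L_0\to E$;
it is onto because $\fo_vy_0+J\subseteq K^*$. It carries $L(y_0+z)/L_0$ to
the line through $(1,z)$. Finally $L_1\subseteq L_0^\#$, because $L_1$ is a
sum of integral lattices containing $L_0$. So $p''$ is a multiple of a
measure of quadric type.
\end{proof}

\begin{lemma}\label{theta}
Let $\fe\ne\fo$ be a square free ideal. Let ${\bf L}$ be a random integral
lattice on $W$ whose completions at the $v\mid\fe$ are independent and of
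quadric type, and whose other completions are fixed. Let
$L_0\subseteq{\bf L}$ be obtained by substituting at each $v\mid\fe$ the
lattice $L_0$ of Definition \ref{quadric}. Then for $t\ge1$ the
probability that ${\bf L}=L_0+\fo x$ for some $x$ with $\|x\|\le t$ is
$\ll t\,\Nm\fe^{-\delta}$.
\end{lemma}
\begin{proof}
We regard lattices as Euclidean $\Z$-lattices of rank $l=dm$ for the norm
$\|\ \|$. Let $1\le s_1\le\dots\le s_l$ be the successive minima of $L_0$.
For $\rho=\Nm\fe^{(6l)^{-j}/d}$ with $0\le j\le l$, the $l+1$ intervals
$(\rho^{1/2l},\rho^3]$ are disjoint. Fix one such $\rho$ whose interval
contains no $s_i$, and put
$\theta(B)=\sum_{x\in B}\exp(-\|x\|^2/\rho^2)$. By Minkowski's second
theorem, for any lattice $L$,
$$\theta(L)\asymp\prod_i\max(1,\rho/s_i(L))\asymp
\max_E\frac{\rho^{\dim E}}{\covol(L\cap E)},$$
where $E$ runs over the $\Q$-subspaces of $W$, including $0$.

Let $L_0\subseteq L\subseteq L_0^\#$. The index of $L_0\cap E$ in
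$L\cap E$ is at most $(L:L_0)$. It is also at most $\covol(L_0\cap E)^2$,
since $L\cap E$ lies in the $\Z$-dual of $L_0\cap E$. So it is at most
$(L:L_0)^{2/3}\covol(L_0\cap E)^{2/3}$, and
\begin{equation}\label{index}
\theta(L)\ll(L:L_0)^{2/3}\prod_i\max(1,\rho s_i^{-1/3})
\ll(L:L_0)^{2/3}\rho^{1/3}\theta(L_0).
\end{equation}
In the last step only the $s_i<\rho^3$ matter, and these are at most
$\rho^{1/2l}$.

For $\ff\mid\fe$ let $L_\ff$ arise from $L_0$ by substituting at the
$v\mid\ff$ the lattice $L_1$ of Definition \ref{quadric}. For a character
$\chi$ of $L_\fe/L_0$ the sum
$\hat\theta(\chi)=\sum_{x\in L_\fe}\chi(x)\exp(-\|x\|^2/\rho^2)$ is
nonnegative by Poisson summation. For $L_0\subseteq L\subseteq L_\fe$ we
have
$$\theta(L)=(L_\fe:L)^{-1}\sum_{\chi|_L=1}\hat\theta(\chi).$$
If $\ff$ is the largest divisor of $\fe$ with $\chi|_{L_\ff}=1$, then
$\chi$ is trivial on ${\bf L}$ with probability at most
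$C_0^{\omega}\Nm\ff/\Nm\fe$, where $\omega$ is the number of primes
dividing $\fe$. Using $({\bf L}:L_0)=\Nm\fe$, \eqref{index} and
$(L_\ff:L_0)\ge\Nm\ff^3$, we find for the expectation
$${\bf E}\,\theta({\bf L})\le C_0^\omega\sum_{\ff\mid\fe}
\frac{\Nm\ff}{(L_\ff:L_0)}\,\theta(L_\ff)
\ll(2C_0)^\omega\rho^{1/3}\theta(L_0).$$

Now let ${\bf L}=L_0+\fo x$ with $\|x\|\le t$. The additive order of $x$
modulo $L_0$ is at least $\Nm\fe^{1/d}\ge\rho$, so the cosets $jx+L_0$
with $0\le j<\rho/t$ are distinct. Pairing each vector of $L_0$ with its
negative shows $\theta(z+L_0)\ge\exp(-\|z\|^2/\rho^2)\theta(L_0)$. Hence
$\theta({\bf L})\gg(\rho/t)\theta(L_0)$. By Markov's inequality this has
probability $\ll(2C_0)^\omega t\rho^{-2/3}$. Since
$(2C_0)^\omega\ll_\varepsilon\Nm\fe^\varepsilon$, the assertion follows.
\end{proof}

\begin{proposition}\label{tail}
If $M$ is $\fb$-saturated and $t\ge1$, the probability that
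$\mu_U({\bf M})\le t$ is $\ll(t\,\Nm\fb)^A\mu_U(M)^{-\delta}$.
\end{proposition}
\begin{proof}
It suffices to bound the probability that ${\bf M}$ meets the set
${\mathcal S}$ of all $x\in M^\#\setminus U$ with $\|x\|\le t$. For
$x\in{\mathcal S}$ let $k_v\ge0$ be minimal with
$\pi^{k_v}\langle x,{\mathcal G}_v\rangle\subseteq\fo_v$, and let $\fa(x)$
be the ideal having order $k_v$ at each $v$. It divides every integral
ideal that carries $x$ into $M$. By Lemma \ref{good} the vector
$\Nm(\fb^A\fa(x))\,x$ lies in $M\setminus U$. This has two consequences.
The first is
\begin{equation}\label{large}
\Nm\fa(x)\gg(t\,\Nm\fb)^{-A}\mu_U(M)^{1/2d}.
\end{equation}
The second is that few ideals occur. For $B\ge1$ let $M_B$ be the
intersection of $M$ with the $F$-span of its vectors of length at most
$Bt\,\Nm\fb^A$. Then $\Nm\fd(M_B)\ll(Bt\,\Nm\fb)^A$. If $\Nm\fa(x)\le B$,
then $x\in M_B^\#$, so $\fa(x)$ divides $\fd(M_B)$. By the divisor bound,
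the number of ideals $\fa(x)$ of norm at most $B$ is
$\ll_\varepsilon(Bt\,\Nm\fb)^\varepsilon$.

Summing dyadically and using \eqref{large}, we see that it is enough to
show for each fixed $\fa$ that ${\bf M}$ contains an $x\in{\mathcal S}$
with $\fa(x)=\fa$ with probability $\ll t^A\Nm\fa^{-\delta}$. A bounded
factor for each prime dividing $\fa$ does no harm here.

We may therefore fix for each $v\mid\fa$ a vector
$\lambda_v\in{\mathcal G}_v$ and consider only those $x$ for which all
$\ell_v(x)=\pi^{k_v}\langle\lambda_v,x\rangle$ are units. We replace
${\bf M}_v$ for $v\mid\fa$ by the lattice of Proposition \ref{local}, and
expand the product of the measures $p_v'+p_v''$. It suffices to treat one
term. It corresponds to a coprime factorization $\fa=\fa'\fa''$, with
$p_v'$ used for $v\mid\fa'$ and $p_v''$ for $v\mid\fa''$.

If $\Nm\fa'\ge\Nm\fa^{1/2}$, we sum over $x$ and apply (a) at the
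$v\mid\fa'$. Up to a harmless factor, the term is at most
$\Nm\fa'^{-1/40}$ times the expected number of vectors of length at most
$t$ in some random integral lattice. Every integral lattice has at most
$(2t+1)^{dm}$ such vectors.

Otherwise let $\fe$ be the product of the primes dividing $\fa''$. By (b)
the term vanishes unless $\Nm\fe\ge\Nm\fa''^{1/20}\ge\Nm\fa^{1/40}$. Fix
the completions at the $v\nmid\fe$, and at each $v\mid\fe$ one of the
measures of quadric type making up $p_v''$. Since $\ell_v(x)$ is a unit
and $\ell_v(L_0)\subseteq\pi\fo_v$, the vector $x$ generates
${\bf L}/L_0$. Lemma \ref{theta} finishes the proof.
\end{proof}

We now turn to equidistribution. For a group $H$ over $F$ we give
$[H]=H(F)\backslash H(\A)$ the invariant probability measure. Spin groups
are marked by a tilde and act through the covering map. The following is a
special case of \cite[Corollary 2.3]{elmw}.

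\begin{proposition}\label{equi}
Let $Q$ be a totally positive definite form on $F^l$, $l\le n$, with
coefficients in $\fo$ all of whose conjugates have absolute value at most
$h$. Let $W_0\ne0$ be a subspace of codimension at least $3$, let
$\tilde G$ be the spin group of $Q$, and let $\tilde H$ be the pointwise
stabilizer of $W_0$ in it. Let $f$ be a function on $[SO_Q]$ with
$|f|\le1$ which is right invariant under $SO_Q(F\otimes\R)$ and under the
principal congruence subgroup of level $j\ge1$. Then
$$\int_{[\tilde H]}f-\int_{[\tilde G]}f\ll(hj)^A\mu(W_0\cap\fo^l)^{-\delta}.$$
\end{proposition}

The next deduction follows the pattern of \cite{ev} and \cite[\S 2]{elmw}.

\begin{proposition}\label{unfold}
One has $\bar r(Z)>0$ and
$r(Z)/\bar r(Z)-1\ll\Nm\fb^A\,{\bf E}\,\mu_U({\bf M})^{-\delta}$.
\end{proposition}
\begin{proof}
By Witt's theorem we may assume that $W\subseteq V$, that $\sigma$ is the
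inclusion and that $T=W^\perp$. Then $G=SO_{V_0}$, where $V_0$ is the
orthogonal complement of $U$ in $V$. Put $H=SO_T$. Let
${\mathcal K}\subseteq G(\A)$ be the compact group of all elements which
stabilize $\Lambda$ and act trivially on $\Lambda/\fb\Lambda$. Let $f$ be
the characteristic function of $G(F){\mathcal K}$ on $[G]$.

Let $g\in G(\A)$. The lattice $g\Lambda$ contains $R$, and
$\fd(R)g\Lambda\subseteq R\perp(g\Lambda\cap V_0)$. So
$\Nm\fd(g\Lambda\cap V_0)\le\Nm\fb^A$. By Minkowski's second theorem $V_0$
has a basis consisting of vectors of $g\Lambda$ of length $\ll\Nm\fb^A$.
Let $\Lambda_0$ be their $\fo$-span. The index $j_0$ of $R\perp\Lambda_0$
in $g\Lambda$ is $\ll\Nm\fb^A$. Up to $O_{V_0}(F)$, the lattice $g\Lambda$
is determined by the Gram matrix of this basis and by a subgroup of
$(R\perp\Lambda_0)^\#/(R\perp\Lambda_0)$. Hence
$G(F)\backslash G(\A)/{\mathcal K}$ has $\ll\Nm\fb^A$ elements. The finite
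group $G(F)\cap{\mathcal K}$ has bounded order, and so
\begin{equation}\label{mass}
\int_{[G]}f\gg\Nm\fb^{-A}.
\end{equation}

With respect to $\Lambda_0$, the function $x\mapsto f(xg)$ is invariant
under the principal congruence subgroup of level $j_0\Nm\fb$. Moreover the
nonzero vectors of $W\cap\Lambda_0$ lie in $(W\cap g\Lambda)\setminus U$.
Proposition \ref{equi} with $W_0=W\cap V_0$ gives
$$\int_{[\tilde H]}f(xg)\,dx=\bar f(g)
+O\bigl(\Nm\fb^A\mu_U(W\cap g\Lambda)^{-\delta}\bigr),\qquad
\bar f(g):=\int_{[\tilde G]}f(xg)\,dx.$$
We replace $g$ by $hg$, which does not change $W\cap g\Lambda$, and
integrate over $h\in[H]$. The left side becomes $\int_{[H]}f(hg)dh$. The
function $\bar f$ factors through the abelian quotient of $G(\A)$ by
$G(F)$ and the image of $\tilde G(\A)$. The group $H(\A)$ maps onto this
quotient, because $\dim T\ge3$ implies that it has the same spinor norms
as $G(\A)$ \cite[91:6, 92:5]{om}. Therefore
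\begin{equation}\label{period}
\int_{[H]}f(hg)\,dh=\int_{[G]}f
+O\bigl(\Nm\fb^A\mu_U(W\cap g\Lambda)^{-\delta}\bigr).
\end{equation}

The set $\prod_vZ_v$ is a finite union of ${\mathcal K}$-orbits. Indeed,
for almost all $v$ the set $Z_v$ is the orbit of the inclusion, by Witt's
theorem for unimodular lattices. Under $g\mapsto g^{-1}|_W$ these orbits
correspond to double cosets $H(\A)g_i{\mathcal K}$, and on the $i$-th
orbit ${\bf M}$ equals $M_i=W\cap g_i\Lambda$. We have
$r(Z;g)=\sum_ir_i(g)$, where $r_i(g)$ counts the
$\gamma\in H(F)\backslash G(F)$ with $\gamma g\in H(\A)g_i{\mathcal K}$.
For a right ${\mathcal K}$-invariant function $\Phi$ on $[G]$, unfolding
gives
$$\int_{[G]}r_i\Phi=c_i\int_{[H]}\Phi(hg_i)\,dh,\qquad
c_i=\vol\bigl(H(F)\backslash H(\A)g_i{\mathcal K}\bigr)>0.$$
The $c_i$ are proportional to the invariant measures of the orbits. Taking
$\Phi=1$ shows that $\bar r(Z)=\sum c_i$, so that $c_i/\bar r(Z)$ is the
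probability of the $i$-th orbit. Taking $\Phi=f$ and using \eqref{mass}
and \eqref{period} gives
\begin{equation}\label{orbit}
r_i(1)=c_i\bigl(1+O(\Nm\fb^A\mu_U(M_i)^{-\delta})\bigr).
\end{equation}
It remains to sum over $i$.
\end{proof}

\begin{theorem}\label{count}
Let $m\le n-3$, let $U,R,\sigma,\fb$ be as above, and let $M$ be
$\fb$-saturated. Then for every system $Z$ of local conditions modulo $\fb$
$$r(Z)=\bar r(Z)\bigl(1+O(\Nm\fb^A\mu_U(M)^{-\delta})\bigr),\qquad
\bar r(Z)>0.$$
\end{theorem}
\begin{proof}
Since $\mu_U({\bf M})\ge1$, the expectation in Proposition \ref{unfold} is
at most $t^{-\delta}$ plus the probability that $\mu_U({\bf M})\le t$.
Apply Proposition \ref{tail} with $t$ a sufficiently small power of
$\mu_U(M)$.
\end{proof}

Because this estimate is uniform in $R$, the familiar device of locating a
gap in the successive minima now removes the condition on the minimum.

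\begin{theorem}\label{criterion}
There is a constant $C\ll\Nm\fd(\Lambda)^A$ with the following property.
Let $M$ be any lattice of rank $m\le n-3$ which is represented by
$\Lambda$ locally everywhere. Let $M^*$ be $\widehat M$ or any other
saturated lattice between $M$ and $\widehat M$; for $m\le n-4$ one may
take $M^*=M$.
\begin{enumerate}
\item[(a)] Let $M^*_C$ be the sublattice generated by the $x\in M^*$ with
$\Nm Q(x)\le C$. Then $M$ is represented by $\Lambda$ if and only if there
is a representation of $M^*_C$ by $\Lambda$ which extends for every $v$ to
a representation of $M_v^*$ by $\Lambda_v$.
\item[(b)] For $0<\varepsilon<1$ there is a primitive sublattice $R$ of
$M^*$ with $\Nm\fd(R)\ll(\Nm\fd(\Lambda)/\varepsilon)^A$ such that
$$1-\varepsilon\ \le\ r(\Lambda,M)\Big/\sum_\sigma\bar r(Z_\sigma)\ \le\
1+\varepsilon .$$
Here $\sigma$ runs over the representations of $R$ by $\Lambda$ which
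extend to $M^*$ locally everywhere, and $Z_\sigma$ is the system of all
these local extensions. If $R=M^*$ we read $\bar r(Z_\sigma)$ as $1$. If
there is no such $\sigma$, the assertion is that $r(\Lambda,M)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The lattices $M$ and $M^*$ have the same representations. Put $t_0=1$ and
$t_{j+1}=C_1(t_j\Nm\fd(\Lambda)/\varepsilon)^{A_1}$, where $C_1,A_1$ are
large constants depending on $n$ and $F$. Let $U_j$ be the span of the
$x\in M^*$ with $\Nm Q(x)\le t_j$. For some $j\le m$ we have
$U_j=U_{j+1}$. Put $U=U_j$ and $R=M^*\cap U$. By Hadamard's inequality
$\Nm\fd(R)\le t_j^m$.

If $U=W$, then (b) is trivial. Otherwise $\mu_U(M^*)>t_{j+1}$ and
$r(\Lambda,M)=\sum_\sigma r(Z_\sigma)$. Apply Theorem \ref{count} to $M^*$
and each $Z_\sigma$, with $\fb=30\,\fd(\Lambda)\fd(R)$. For $C_1,A_1$ large
the relative error is at most $\varepsilon$, which proves (b).

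The condition in (a) is clearly necessary. For the converse take
$\varepsilon=\frac12$ and $C=t_n$, so that $U\subseteq FM^*_C$. A
representation as in (a) maps $R$ into $\Lambda$, since it does so at
every place. So the sum in (b) is not empty, and $r(\Lambda,M)>0$.
\end{proof}

{\it Remark.} In the examples below $F=\Q$, and $I_l$ is the lattice of
the sum of $l$ squares.
\begin{enumerate}
\item If $M$ is represented locally with imprimitivity bounded by $c$,
then $c\widehat M\subseteq M$. By Lemma \ref{forced}, Theorem \ref{count}
therefore contains the main theorem of \cite{sp} and its corollary on
extensions, without the conditions at $w$. That the global representation
can be taken with imprimitivity bounded by $c$ follows from \eqref{orbit}.

\item For $m=n-3$ one cannot always take $M^*=M$. The form
$x^2+y^2+25z^2+25w^2$, which we take from \cite{elmw}, represents all
positive integers locally. It does not represent $3\cdot4^k$: a sum of
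four squares divisible by $8$ has only even terms, and $3$ and $12$ are
not represented. So $\Lambda=I_{m+1}\perp\langle25,25\rangle$ does not
represent $M=I_{m-1}\perp\langle3\cdot4^k\rangle$. Yet for large $k$ the
short vectors of $M$ generate $I_{m-1}$, whose inclusion in $\Lambda$
extends locally everywhere.

\item For $m=n-2$ the criterion is false. The classical spinor exceptional
form $\Lambda_3=(x+y+z)^2+(x-y)^2+4z^2$ has minimum $2$ and determinant
$16$, and it takes the value $9$. So it represents $p^2$ primitively
locally everywhere for each prime $p\equiv1\bmod4$. In a global
representation $z$ would be odd. Then $p-2z$ and $p+2z$ would be coprime
positive integers $\equiv3\bmod4$ whose product is a sum of two squares,
which is impossible. Hence $I_{m-1}\perp\Lambda_3$ does not represent
$M=\widehat M=I_{m-1}\perp\langle p^2\rangle$, although the condition in
(a) holds for large $p$. We do not treat the version of the problem for
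$m=n-2$ that takes spinor genera into account; see \cite{kwy}.

\item The substitute for (iii) contemplated in \cite{sp}, large
discriminant together with representability of the successive minima, does
not suffice. The lattice $\Lambda=I_1\perp E_8^k$ is in the genus of
$I_{8k+1}$ and represents all odd positive integers $a$. It represents
$\langle1,a\rangle$ locally everywhere, but not globally, since the
complement of a unit vector is even. This also shows that in (a) it is not
enough to ask separately for a global representation of $M^*_C$ and for
local representations of $M^*$.

\item All constants are effective, as those of \cite{elmw} are. We have no
explicit values for $A$ and $\delta$.
\end{enumerate}

\vspace{2mm}
The case $U=0$ of Theorem \ref{count} tells us when Siegel's average is a
good approximation in codimension three and above.

\begin{corollary}\label{siegel}
Let $M$ of rank $m\le n-3$ be represented by $\Lambda$ locally everywhere.
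Let $\fs_1\supseteq\dots\supseteq\fs_m$ be the invariant factors of $M$ in
$M^\#$, and $\fs_0=\fo$. Let $\fg$ be the part of $\fs_m\fs_{m-1}^{-1}$ at
the places $v$ where $W_v$ contains a bad vector. Then
$$\frac{r(\Lambda,M)}{r(\gen\Lambda,M)}-1\ll\Nm\fd(\Lambda)^A
\min\bigl(\mu(\widehat M)^{-\delta},\ \Nm\fg^A\mu(M)^{-\delta}\bigr).$$
In particular, let $M_0$ be a fixed integral lattice of rank
$2\le m\le n-3$. For all totally positive $a\in\fo$ of large norm, $M_0$
scaled by $a$ is represented by $\Lambda$ if it is represented locally
everywhere.
\end{corollary}
\begin{proof}
The first bound is Theorem \ref{count} for $\widehat M$. For the second we
show that $M$ is $2\fg$-saturated. Let $\lambda\in M_v^\#$ be bad. Then
$|Q(\lambda)|\le|\fs_m|^{-1}$, which settles $m=1$. For $m\ge2$ choose a
basis $(f_i)$ of $M_v^\#$ with $M_v=\bigoplus\fs_i\fo_vf_i$, and a
primitive $z\in\fo_vf_{m-1}+\fo_vf_m$ orthogonal to $\lambda$. Some
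$z'\in M_v^\#$ has $|\langle z,z'\rangle|\ge|\fs_{m-1}|^{-1}$. Projecting
$z'$ to $\lambda^\perp$ does not change this product, so
$\beta(\lambda)\ge|2\fs_{m-1}^{-1}|\ge|2\fg|^2|Q(\lambda)|$. Finally, for
$m\ge2$ scaling does not change $\fs_m\fs_{m-1}^{-1}$.
\end{proof}

We end by writing the criterion for $F=\Q$ in terms of matrices. If the
extra assumption made for $m=n-3$ fails, one first passes to a saturated
overlattice as in the remark after Lemma \ref{forced}.

\begin{theorem}\label{matrix}
Let $S$ be a positive definite integral symmetric $n\times n$-matrix.
There is a constant $C\ll(\det S)^A$ with the following property. Let
$T=(t_{ij})$ be a Minkowski reduced positive definite integral symmetric
$m\times m$-matrix with $m\le n-3$. If $m=n-3$, assume that the two
largest elementary divisors of $T$ are equal, or that the lattice of $T$
is saturated. Let $r$ be the number of $i$ with $t_{ii}\le C$, and let
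$T_1$ be the upper left $r\times r$-block of $T$ (with $\det T_1=1$ if
$r=0$).

Then ${}^t\!XSX=T$ has a solution $X\in M_{n,m}(\Z)$ if and only if there
is $X_1\in M_{n,r}(\Z)$ with ${}^t\!X_1SX_1=T_1$ which, for every prime
$p\mid2\det S\det T_1$, can be completed to a solution
$X=(X_1\ X_2)\in M_{n,m}(\Z_p)$.
\end{theorem}
\begin{proof}
For the remaining primes the orthogonal complement of $X_1$ is unimodular
of rank at least $m-r+3$. It therefore represents every regular integral
$\Z_p$-lattice of rank $m-r$, and $X_1$ can always be completed. The
lattice of $T$ is saturated, by assumption or by the proof of Corollary
\ref{siegel}. Since $T$ is reduced, ${}^t\!yTy\gg\sum t_{ii}y_i^2$. So if
$C$ is a suitable multiple of the constant of Theorem \ref{criterion}, the
short vectors occurring there lie in the span of the first $r$ basis
vectors, and part (a) of that theorem applies.
\end{proof}

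\end{document}
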